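\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Integrability and formal closed orbits in Poincar\'e-Dulac normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37G05, 70K45, 34C14}
\keywords{Poincar\'e-Dulac normal form, torus action, integrability,
implicit function theorem}

\begin{abstract}
We give a short proof of Zung's theorem that an integrable analytic vector field
has a convergent Poincar\'e-Dulac normalization. Each circle of the formal torus
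action of the vector field solves an analytic boundary value problem, and one
application of the ordinary implicit function theorem shows that this formal
solution converges. No \L ojasiewicz inequality, holomorphic extension lemma or
resolution of singularities is needed. The proof also shows that the first
integrals may be merely formal.
\end{abstract}
\maketitle

\section{Introduction}

Near an equilibrium point, an analytic vector field can always be put in
Poincar\'e-Dulac normal form by a formal change of coordinates, and it is an old
question when this can be done by a convergent one. One group of answers, going
back to Poincar\'e, Siegel and Bruno, rests on arithmetic conditions on the
eigenvalues, see \cite{Bruno}. Another group rests on symmetries and first
integrals, as in the work of Vey \cite{Vey}, Ito \cite{Ito}, and Bruno and Walcher
\cite{BrWa}. In this second direction, Zung \cite{Zung} proved that integrability
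alone is enough, whatever the eigenvalues are and however degenerate the
singularity is. The purpose of this paper is to give an elementary proof of his
theorem, in the following slightly stronger form.

\begin{thm}
\label{thm:main}
Let $\bbK = \bbR$ or $\bbC$, let $1 \leq m \leq n$, and let
$X_1 = X, X_2, \dots, X_m$ be germs of analytic vector fields in $(\bbK^n,0)$,
with $X(0)=0$. Assume that:

i) $[X_i,X_j] = 0$ for all $i,j$, and $X_1 \wedge \dots \wedge X_m \not\equiv 0$;

ii) there are power series $f_1,\dots,f_{n-m}$, convergent or not, such that
$X_i(f_j) = 0$ for all $i,j$, and $df_1 \wedge \dots \wedge df_{n-m} \not\equiv 0$.

Then $(\bbK^n,0)$ has an analytic coordinate system in which
\begin{equation}
[X,X^s] = 0 ,
\end{equation}
where $X^s$ is the semisimple part of the linear part of $X$ in these coordinates.
\end{thm}

{\it Remarks.}

1. With convergent $f_j$, this is exactly Theorem 1.1 of \cite{Zung}. Condition
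ii) is empty when $m=n$, and $X_2,\dots,X_m$ are not required to vanish at $0$.

2. Zung constructs a torus action by geometric approximation on each of an
infinite sequence of domains, which come closer and closer to the singular locus
of the system, with errors controlled by \L ojasiewicz inequalities. He then glues
these actions and extends the result to a neighborhood of $0$, by a lemma whose
proof \cite[Section 4]{ZungBirkhoff} uses Hironaka's desingularization theorem.
The same scheme serves in \cite{ZungRational} for meromorphic symmetries and
integrals, which we do not consider, and it is the one reported in the recent
survey \cite{ZungSurvey}. Here all these steps are replaced by a variation of
constants formula and by Lemma \ref{lem:conv}, which is proved in half a page.

3. Formal integrability appears in the convergence theorems of Stolovitch
\cite{Stolovitch}, together with Diophantine conditions; see also \cite{RoWa}. We
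have not seen Theorem \ref{thm:main} stated for formal first integrals with no
further hypothesis. This generality costs nothing, since the $f_j$ are used only
once, to count a dimension.

4. Several ingredients are borrowed. The reduction to a torus action (Section
\ref{section:action}) is Zung's, and so is the idea of looking for closed orbits
of constant linear combinations of the $X_i$. Taking the periods as unknowns
belongs to Poincar\'e's continuation method, cf.\ \cite{Nekhoroshev}. In finite
dimension, Lemma \ref{lem:conv} is a well-known consequence of Artin's theorem
\cite{Artin} or of Tougeron's implicit function theorem, see
\cite[Section 12]{Merker} and \cite{Ploski}. We prove it by the usual
Hensel-Tougeron device of truncating and rescaling, followed by a classical
estimate for homogeneous polynomials. Our contribution is the observation that
such a lemma applies to the formal torus action.

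The idea of the proof is that the torus action need not be constructed: it already
exists as a power series, and only its convergence is in question. A power series
converges near $0$ as soon as it converges uniformly in a small piece of a single
open cone, however thin. So one never has to go near the singular locus, which is
where the difficulties of the geometric construction lie.

Section \ref{section:action} reviews, with proofs, the formal torus action and its
relation to normalization. In Section \ref{section:proof} we show that this action
converges, which proves Theorem \ref{thm:main}, and we deduce the simultaneous
version of the theorem. Section \ref{section:isochore} is a brief complement on
volume-preserving vector fields.

\section{Normalization and formal torus action}
\label{section:action}

We complexify all the data, and denote by $x = (x_1,\dots,x_n)$ the standard
coordinates. Vector fields and maps are written as columns in these coordinates,
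$D$ is the Jacobian matrix with respect to $x$, and a dot is the derivative with
respect to the time $t$. For a complex Banach space $E$, we denote by $E[[x]]$ the
space of formal power series in $x$ with coefficients in $E$. Such a series, with
homogeneous parts $v_d$, is {\it convergent} if $\|v_d(x)\| \leq C^{d+1}|x|^d$ for
some constant $C$ and all $d$ and $x$.

Let $X$ be an analytic vector field with $X(0)=0$, let $A$ be the semisimple part
of the matrix $DX(0)$, and let $\gamma_1,\dots,\gamma_n$ be its eigenvalues. The
formal Poincar\'e-Dulac theorem (see e.g.\ \cite{Bruno}) says that there are
complex formal coordinates $y_1,\dots,y_n$ in which
\begin{equation}
X = S + N, \qquad S = \sum_{j=1}^n \gamma_j y_j \frac{\partial}{\partial y_j},
\qquad [S,N]=0,
\end{equation}
and the linear part of $N$ is nilpotent. In particular $DS(0) = A$.

The Lie derivatives $\cL_X, \cL_S, \cL_N$ act on the finite-dimensional spaces of
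$d$-jets at $0$ of functions and of vector fields. There $\cL_S$ is diagonal in
the basis of $y$-monomials. The operator $\cL_N$ commutes with it and is
nilpotent, because the linear part of $N$ acts nilpotently in each degree and the
other terms raise the degree. Thus $\cL_S$ is the semisimple part of $\cL_X$, for
every $d$. This has two consequences:

a) A formal function or vector field killed by $\cL_X$ is killed by $\cL_S$.

b) If $X$ is real then so is $S$, since the semisimple part of a real operator is
real and the components of $S$ are the series $\cL_S x_j$.

The subgroup of $\bbC$ generated by the $\gamma_j$ is free. Take a $\bbZ$-basis
$\lambda_1,\dots,\lambda_r$ of it, write $\gamma_j = \sum_k \rho_j^k \lambda_k$
with $\rho_j^k \in \bbZ$, and put
\begin{equation}
Z_k = 2\pi\sqrt{-1} \sum_{j=1}^n \rho^k_j y_j \frac{\partial}{\partial y_j},
\qquad k=1,\dots,r .
\end{equation}
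(If $r=0$ then $A=0$, and $X$ is already in normal form.) The field $S$ is a
linear combination of the $Z_k$ with constant coefficients. The formal flow
$\phi^k_t$ of $Z_k$ is given by
$y_j \circ \phi^k_t = e^{2\pi\sqrt{-1}\rho^k_j t}\, y_j$. These flows commute and
have period $1$, so they form a formal action of $\bbT^r = (\bbR/\bbZ)^r$. In the
coordinates $x$, each $\phi^k_t$ is a power series without constant term whose
coefficients are trigonometric polynomials in $t$.

\begin{lem}
\label{lem:invariance}
If a formal function $f$ satisfies $X(f)=0$, then $Z_k(f)=0$. If a formal vector
field $Y$ satisfies $[X,Y]=0$, then $[Z_k,Y]=0$ and
$Y(\phi^k_t) = D\phi^k_t \, Y$.
\end{lem}

\begin{proof}
By a), $Y$ contains only monomials $y^\alpha \partial/\partial y_l$ with
$\sum_j \alpha_j\gamma_j = \gamma_l$, where $\alpha = 0$ is allowed. As the
$\lambda_k$ are independent over $\bbZ$, we get
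$\sum_j \alpha_j \rho^k_j = \rho^k_l$ for each $k$. So these monomials commute
with $Z_k$ and are invariant under $\phi^k_t$. The argument for $f$ is the same.
\end{proof}

\begin{prop}
\label{prop:action}
If $\phi^1,\dots,\phi^r$ are convergent as power series with coefficients in
$C^0([0,1],\bbC^n)$, then $X$ has an analytic Poincar\'e-Dulac normalization,
which can be taken real if $X$ is real.
\end{prop}

\begin{proof}
The maps $\phi_\theta = \phi^1_{\theta_1} \circ \dots \circ \phi^r_{\theta_r}$,
$\theta \in \bbT^r$, are holomorphic on a common neighborhood of $0$ and
continuous in $(\theta,x)$. Bochner's average
\begin{equation}
\label{eqn:average}
w(x) = \int_{\bbT^r} D\phi_\theta(0)^{-1} \phi_\theta(x) \, d\theta
     = x + O(|x|^2)
\end{equation}
is therefore holomorphic, and the group law gives
$w \circ \phi_\theta = D\phi_\theta(0)\, w$. Differentiating at $\theta=0$ we get
$Dw \, Z_k = DZ_k(0)\, w$ for each $k$, hence
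\begin{equation}
\label{eqn:w}
Dw \, S = A w .
\end{equation}
If $X$ is real, this linear equation for $w$ has real coefficients by b), so it
still holds after we replace the Taylor coefficients of $w$ by their real parts.
In either case, (\ref{eqn:w}) says that in the analytic coordinates $w$ the field
$S$ is linear with matrix $A$. Since $Dw(0) = I$, this means that $S = X^s$ in
these coordinates, and we know that $[X,S]=0$.
\end{proof}

\section{Convergence of the torus action for integrable vector fields}
\label{section:proof}

We will use the following criterion, whose proof is given right after that of the
theorem. We write $\Hom(E,F)$ for the Banach space of bounded linear maps from $E$
to $F$.

\begin{lem}
\label{lem:conv}
Let $E,F$ be complex Banach spaces, let $\hat v \in E[[x]]$, and let $\Phi(x,v)$
be a holomorphic map from a neighborhood of $(0,\hat v(0))$ in $\bbC^n \times E$
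to $F$, such that $\Phi(x,\hat v(x)) = 0$ in $F[[x]]$. Suppose that there are
formal series $L \in \Hom(F,E)[[x]]$ and $\Delta \in \bbC[[x]]$, $\Delta \neq 0$,
with
\begin{equation}
\label{eqn:left}
L(x) \, \partial_v\Phi(x,\hat v(x)) = \Delta(x) \Id_E .
\end{equation}
Then $\hat v$ is convergent.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$, and write $Z = Z_k$, $\phi_t = \phi^k_t$ and $J = D\phi_t$. By
Proposition \ref{prop:action}, it is enough to show that $\phi$ is convergent.

{\it Step 1. An analytic equation for $\phi$.}
Let $\bX$ be the $n \times m$ matrix with columns $X_1,\dots,X_m$, and let
$\delta \not\equiv 0$ be one of its $m \times m$ minors. Cramer's rule gives a
holomorphic $m \times n$ matrix $Q$ with $Q\bX = \delta I_m$. Over the fraction
field of $\bbC[[x]]$, the common kernel of $df_1,\dots,df_{n-m}$ has dimension
$m$, so $X_1,\dots,X_m$ is a basis of it. By Lemma \ref{lem:invariance}, $Z$ lies
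in this kernel. Hence
\begin{equation}
Z = \sum_{i=1}^m a_i X_i = \bX a, \qquad \text{where }\ a = \hat b/\delta,
\quad \hat b = QZ \in \bbC^m[[x]] .
\end{equation}
From now on we compute with formal series in $x$ whose coefficients are functions
of $t \in [0,1]$, and we allow powers of $\delta(x)$ as denominators. When no
argument is shown, $\bX, Q, \delta, a$ are taken at $x$, and so do not depend on
$t$. Lemma \ref{lem:invariance} and the group law give
\begin{equation}
\label{eqn:flow}
\bX(\phi_t) = J\bX, \qquad \dot\phi_t = JZ = \bX(\phi_t)\, a .
\end{equation}
In other words, $t \mapsto \phi_t(x)$ is a formal closed orbit of the combination
of the $X_i$ whose coefficients are frozen at the starting point $x$. Accordingly,
put
\[
E = \{ \eta \in C^1([0,1],\bbC^n) : \eta(0)=\eta(1)=0 \} \times \bbC^m,
\qquad F = C^0([0,1],\bbC^n),
\]
and, for $v = (\eta,b) \in E$,
\begin{equation}
\Phi(x,v) = \delta(x)\, \dot\eta - \bX(x+\eta)\, b \ \in F .
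\end{equation}
This map is holomorphic for small $x,\eta$ and all $b$, because $\bX$ is a
convergent power series and $C^0([0,1],\bbC)$ is a Banach algebra. Since
$\phi_0(x) = \phi_1(x) = x$, the series $\hat v = (\phi_t(x) - x, \hat b(x))$
belongs to $E[[x]]$. By (\ref{eqn:flow}), $\Phi(x,\hat v(x)) = 0$.

{\it Step 2. The linearized equation.}
The image of $(\xi,\beta) \in E$ under $\partial_v\Phi(x,\hat v(x))$ is
\begin{equation}
\label{eqn:linearized}
h = \delta\,(\dot\xi - W\xi) - \bX(\phi_t)\,\beta,
\qquad \text{where }\ W = \sum_{i=1}^m a_i\, (DX_i)(\phi_t) .
\end{equation}
We have to recover $(\xi,\beta)$ from $h$, and for this we need a fundamental
matrix of $\dot\xi = W\xi$. Consider the $n \times n$ matrix $B = \bX\, Da$, which
does not depend on $t$. From $0 = [X_j,Z] = \sum_i X_j(a_i) X_i$ we get
$X_j(a_i)=0$ for all $i,j$, that is $(Da)\,\bX = 0$. Therefore
\begin{equation}
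B\bX = 0, \qquad B^2 = 0 .
\end{equation}
Differentiating $\dot\phi_t = \bX(\phi_t)\,a$ with respect to $x$ gives
$\dot J = WJ + \bX(\phi_t)\,Da = WJ + JB$. So the matrix $M = J(I - tB)$ satisfies
\begin{equation}
\label{eqn:M}
\dot M = WM, \qquad M\bX = \bX(\phi_t), \qquad M^{-1} = (I+tB)J^{-1} .
\end{equation}
Since $J^{-1} = (D\phi_{-t})(\phi_t)$ and $\delta^2 B$ has no denominator, both
$\delta^2 M$ and $\delta^2 M^{-1}$ are power series in $x$ whose coefficients are
smooth in $t$.

{\it Step 3. Variation of constants.}
By (\ref{eqn:M}), equation (\ref{eqn:linearized}) reads
\[
M^{-1}h = \delta\, \frac{d}{dt}\big(M^{-1}\xi\big) - \bX\beta .
\]
Put $T_t h = \int_0^t M(\tau)^{-1} h(\tau)\, d\tau$. As $\xi(0)=\xi(1)=0$, we
obtain
\[
T_t h = \delta\, M(t)^{-1}\xi(t) - t\,\bX\beta, \qquad T_1 h = -\bX\beta ,
\]
and so
\begin{equation}
\label{eqn:recover}
\delta\,\xi(t) = M(t)\,(T_t h - t\, T_1 h), \qquad \delta\,\beta = -Q\, T_1 h .
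\end{equation}
Now define, for an arbitrary $h \in F$,
\begin{equation}
L h = \delta^4 \big(\, t \mapsto M(t)\,(T_t h - t\, T_1 h), \ -Q\, T_1 h \,\big) .
\end{equation}
The factor $\delta^4$ clears all denominators, and the first component vanishes at
$t=0$ and $t=1$. The coefficient of each monomial in $x$ is a finite sum of
operators made of one integration and of multiplications by smooth functions of
$t$, so it is bounded from $F$ to $E$. Thus $L \in \Hom(F,E)[[x]]$, and
(\ref{eqn:recover}) says that (\ref{eqn:left}) holds with $\Delta = \delta^5$. By
Lemma \ref{lem:conv}, $\hat v$ is convergent, and hence so is $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Let $\Delta_s$, of degree $s$, be the lowest nonzero homogeneous part of $\Delta$,
and choose $u_0 \in \bbC^n$ with $\Delta_s(u_0) \neq 0$. Let $v_d$ be the
homogeneous parts of $\hat v$, let $p = v_0 + \dots + v_{s+1}$, and let $P$ be the
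sum of the terms of $L$ of degree at most $s$. We substitute $x = \eps u$, with
$\eps \in \bbC$ and $u$ near $u_0$. Then
\[
\hat v(\eps u) = p(\eps u) + \eps^{s+1} \hat z, \qquad \text{where }\
\hat z = \sum_{d \geq s+2} \eps^{d-s-1} v_d(u) = O(\eps) .
\]
Since $p$ and $P$ are polynomials, the $E$-valued map
\[
H(\eps,u,z) = P(\eps u)\, \Phi\big(\eps u,\ p(\eps u) + \eps^{s+1} z\big)
\]
is holomorphic near $(0,u_0,0)$ in $\bbC \times \bbC^n \times E$. Let us compute
its Taylor series in $\eps$, for fixed $u$ and $z$. Expanding $\Phi$ around the
formal solution, and using (\ref{eqn:left}), we have the formal identities
\begin{align*}
\Phi\big(\eps u,\ p(\eps u) + \eps^{s+1} z\big)
 &= \eps^{s+1}\, \partial_v\Phi(\eps u,\hat v(\eps u))\,(z - \hat z)
    + O(\eps^{2s+2}), \\
P(\eps u)\, \partial_v\Phi(\eps u,\hat v(\eps u))
 &= \eps^s \Delta_s(u) \Id_E + O(\eps^{s+1}) .
\end{align*}
Hence $H = \eps^{2s+1}\Delta_s(u) z + \eps^{2s+2} R(\eps,u,z)$, where $R$, being a
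Taylor remainder of $H$, is holomorphic. For each $u$ near $u_0$, the series
$\hat z$ solves $H=0$, so it solves
\begin{equation}
\label{eqn:regular}
\Delta_s(u)\, z + \eps R(\eps,u,z) = 0 .
\end{equation}
It is the only solution in $\eps E[[\eps]]$, because (\ref{eqn:regular})
determines each coefficient of $z$ from the preceding ones.

The $z$-derivative of the left-hand side of (\ref{eqn:regular}) at $(0,u_0,0)$ is
the invertible operator $\Delta_s(u_0)\Id_E$. By the ordinary implicit function
theorem in complex Banach spaces \cite[(10.2.1)]{Dieudonne}, equation
(\ref{eqn:regular}) has a holomorphic solution $z(\eps,u)$ near $(0,u_0)$, and
$z(0,u)=0$. By uniqueness, its Taylor series in $\eps$ is $\hat z$. Choose
$c \in (0,1)$ such that this solution is defined and has norm at most $1$ for
$|\eps| \leq c$, $|u-u_0| \leq c$. Cauchy's inequality gives
\[
\|v_d(u)\| \leq c^{-d} \qquad \text{for }\ |u-u_0| \leq c, \quad d \geq s+2 .
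\]
Finally, let $|x| = c$. By homogeneity, $v_d(x)$ is the coefficient of $\zeta^d$
in the polynomial $\zeta \mapsto v_d(u_0+\zeta x)$, which is bounded by $c^{-d}$
on the unit disk. So $\|v_d(x)\| \leq c^{-d}$, by Cauchy's inequality again. It
follows that $\|v_d(x)\| \leq c^{-2d}|x|^d$ for all $x \in \bbC^n$ and all
$d \geq s+2$.
\end{proof}

Theorem \ref{thm:main} is now completely proved. As in \cite{Zung}, the argument
normalizes the whole commuting family at once.

\begin{thm}
\label{thm:simultaneous}
If, under the hypotheses of Theorem \ref{thm:main}, all the $X_i$ vanish at $0$,
then one analytic change of coordinates of $(\bbK^n,0)$, tangent to the identity,
puts all of them in Poincar\'e-Dulac normal form.
\end{thm}

\begin{proof}
Each $X_i$ has its own field $S_i$ and its own circle actions, which are
convergent by the proof above. By Lemma \ref{lem:invariance}, the generators
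attached to $X_i$ commute with $X_j$, and then, by the same lemma, with the
generators attached to $X_j$. So all these circle actions commute, and we may take
the average (\ref{eqn:average}) over their product. The resulting map $w$
satisfies $Dw\,S_i = DS_i(0)\,w$ for every $i$, and we conclude as in Proposition
\ref{prop:action}.
\end{proof}

\section{The volume-preserving case}
\label{section:isochore}

For completeness we also recover the extension of Vey's theorem \cite{Vey} given
in \cite{Zung}, where the first integral below is already used.

\begin{thm}
Let $n \geq 2$, and let $X_1,\dots,X_{n-1}$ be commuting analytic vector fields in
$(\bbK^n,0)$ which vanish at $0$, preserve
$\Omega = dx_1 \wedge \dots \wedge dx_n$, and satisfy
$X_1 \wedge \dots \wedge X_{n-1} \not\equiv 0$. Then they have a common analytic
normalization which preserves $\Omega$.
\end{thm}

\begin{proof}
The nonzero 1-form $i_{X_1} \cdots i_{X_{n-1}}\Omega$ is closed by Cartan's
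formula, and a primitive of it is a common first integral. So Theorem
\ref{thm:simultaneous} provides coordinates $w$ in which all the $S_i$ are linear.
Write $\Omega = g\, dw_1 \wedge \dots \wedge dw_n$, with $g(0)=1$. Property a) of
Section \ref{section:action} holds for $n$-forms, with the same proof, so
$\cL_{S_i}\Omega = 0$. At the origin this says that $S_i$ has trace zero, and then
it says that $S_i(g)=0$. The function
\[
\mu(w) = \Big( n \int_0^1 g(\tau w)\, \tau^{n-1} d\tau \Big)^{1/n},
\qquad \mu(0)=1,
\]
is thus also killed by the $S_i$, so these remain linear in the coordinates
$\mu(w)\,w$. The Jacobian determinant of $w \mapsto \mu(w)\,w$ is
$\mu^n + \frac1n \sum_j w_j\, \partial(\mu^n)/\partial w_j = g$. Hence $\Omega$ is
the standard volume form in the new coordinates.
\end{proof}

\end{document}
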